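\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\y{\mathbf{y}}
\def\D{\mathcal{D}}
\def\Rr{\mathcal{R}}
\def\K{\mathcal{K}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}[theorem]
\newtheorem{known}{\hspace*{\parindent}Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{Undecidability and hardness of positivity for the delta neutral $H$ function of Fox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} It is an open problem to characterize the completely monotonic ratios of products
of gamma functions or, in other terms, the distributions with moments of gamma type. We show that no effective
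characterization of parametric families exists, even for Meijer's function $G^{p,0}_{p,p}$ of one fixed order.
Namely, no algorithm decides whether a gamma ratio whose parameters are integer polynomials in one real variable
is completely monotonic for all values of that variable. For a single ratio with positive integer parameters the
problem is coNP-hard. Both facts follow from a universality theorem: every polynomially bounded Diophantine set
is the set of integer points at which some polynomial family of gamma ratios fails to be completely monotonic.
For instance, there is a family whose $n$-th member is completely monotonic exactly when $n$ is prime.
In the last section we obtain the same results for positivity and real zeros of the generalized hypergeometric
functions of Gauss, Kummer and Bessel type.}
\end{center}

\bigskip

\paragraph{1. Introduction and preliminaries.} In 1890 Klein \cite{Klein} determined the number of zeros of the
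Gauss hypergeometric function in the interval $(0,1)$. His answer involves only the signs and integer parts of a few
linear combinations of the parameters. In particular, it tells at once whether the function keeps its sign.
No comparable criterion is known for hypergeometric functions of general order. The purpose of this paper is to prove
that, in a precise sense, there can be none.

The central instance of the question concerns the gamma ratio
\begin{equation}\label{eq:Wgeneral}
W(s)=\frac{\prod_{k=1}^{p}\Gamma(A_ks+a_k)}{\prod_{j=1}^{q}\Gamma(B_js+b_j)},\qquad A_k,B_j>0,\qquad
\sum\nolimits_{k}A_k=\sum\nolimits_{j}B_j.
\end{equation}
Its inverse Mellin transform is the case of Fox's $H$ function that Karp and Prilepkina \cite{KPneutral} call delta
neutral. Recall that $W$ is completely monotonic if $(-1)^nW^{(n)}\ge0$ on $(0,\infty)$ for all $n\in\N_0=\N\cup\{0\}$.
By Bernstein's theorem such a function is the Laplace transform of a nonnegative measure. In \cite{KPCMFT,KPneutral}
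this measure is identified: its density is the $H$ function, and in a boundary case it has one atom in addition.
What remains is to say for which parameters the density is nonnegative.

As our results are negative, they are strongest for the smallest class. We therefore take all scaling factors equal to
one, and from now on
\begin{equation}\label{eq:W}
W(s)=\prod_{j=1}^{p}\frac{\Gamma(s+a_j)}{\Gamma(s+b_j)},\qquad \a,\b\in(0,\infty)^p,\qquad
\mu=\sum_{j=1}^{p}(b_j-a_j)>0.
\end{equation}
The $H$ function is then Meijer's $G$ function, and \cite[Theorem~6]{KPCMFT}
\begin{equation}\label{eq:Mellin}
W(s)=\int_0^1v^{s-1}G(v)\,dv\quad(\Re s\ge0),\qquad
G(v)=G^{p,0}_{p,p}\!\left(v\left|\begin{array}{l}\b\\\a\end{array}\right.\!\!\right).
\end{equation}
Hence the following statements are equivalent:
\begin{itemize}
\item $W$ is completely monotonic;
\item $G\ge0$ on $(0,1)$;
\item $W(0),W(1),W(2),\ldots$ is a Hausdorff moment sequence;
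\item some random variable with values in $(0,1]$ has moments $W(s)/W(0)$, $s\ge0$.
\end{itemize}

The last statement is our first motivation. Such moments were met by Wilks \cite{Wilks} and Box \cite{Box} in the theory of
likelihood ratio tests, and were studied systematically by Dufresne \cite{Dufresne} and Janson \cite{Janson}.
Kadankova, Simon and Wang \cite{KSW} describe the characterization of the admissible parameters as a challenging
open problem. The known results are necessary conditions, sufficient conditions, and complete answers for special
families with few factors; see \cite{Alzer,Ball,BCS,BCK,BusIsm,Giraldi,KSW,KPCMFT,Wang}. The main general sufficient
condition is the inequality
\begin{equation}\label{eq:Muntz}
\sum\nolimits_{j=1}^{p}\bigl(v^{a_j}-v^{b_j}\bigr)\ge0\qquad(0<v<1),
\end{equation}
which is equivalent to logarithmic complete monotonicity of $W$ \cite{GrinIsm,KPCMFT}.

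The second motivation is that $G$ is the weight in the Stieltjes, Laplace and Hankel type representations of
the generalized hypergeometric functions. Many inequalities and zero-free regions for these functions are derived from its
nonnegativity, see \cite{KarpJMS,KarpLopez}.

A typical theorem in this subject says that $W$ is completely monotonic throughout some family of parameters. We prove that
for a certain fixed $p$ the truth of such a statement cannot be decided by an algorithm, even if the family is a polynomial curve
(Corollary~\ref{cr:undecidable}). Moreover, no effectively generated list of sufficient conditions covers all the true statements of
this kind. For one vector of positive integer parameters, again with $p$ fixed, the problem is coNP-hard
(Corollary~\ref{cr:hard}). Unless $\mathrm{P}=\mathrm{NP}$, this excludes every criterion which, like Klein's, can be evaluated in
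polynomial time. Both corollaries come from Theorem~\ref{th:universal}, by which the positivity domain of $G$ reproduces an
arbitrary polynomially bounded Diophantine set. In Section~3 we carry these results over to
${}_{p+1}F_p$, ${}_pF_p$ and ${}_{p+1}F_{p+2}$.

The closest earlier results known to us concern classes in which oscillating terms can be written down and added freely.
Richardson \cite{Richardson} used sines to reduce Diophantine equations to inequalities between elementary functions.
Plaisted \cite{Plaisted} used the Chinese remainder theorem to prove hardness of questions about sparse polynomials on the unit
circle. Bell, Delvenne, Jungers and Blondel \cite{BDJB} proved hardness of nonnegativity for exponential polynomials with
imaginary exponents and an unbounded number of terms. Lemma~\ref{lm:encoding} below adapts the ideas of Richardson and Plaisted.

None of this applies to (\ref{eq:W}) directly, because gamma ratios are not closed under addition and all their zeros and poles
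are real. Our main step, Theorem~\ref{th:transfer}, shows that they can nevertheless imitate any sum of cosines, with $p$
depending only on the number of cosines. We arrange that the inversion integral for $G$ has several saddle points of exactly the
same height. Their contributions interfere on a short interval and produce the prescribed sum, while elsewhere $G$ stays positive.
One part of the positivity proof follows the saddle point argument used for large powers of polynomials in
\cite{BergErem,DeAngelis,MichSah}. The building block of the construction is the four-factor ratio of Bustoz and Ismail
\cite{BusIsm}, in which we allow a negative increment.

Let us fix some notation. The vector $\xi\in\R^d$ will be the parameter of a family, and $|\xi|$ is its Euclidean norm.
Let $\Rr$ be the ring of the quotients $P_1/P_2$ with $P_1,P_2\in\Z[\xi]$ and $P_2\ge1$ on $\R^d$. This ring contains $\Q$,
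is closed under partial differentiation, and contains the inverse of each element with positive infimum. Every element
is bounded in modulus by a power of $2+|\xi|^2$.

We write $s=\sigma+iy$, $\rho=1+\sigma$ and $\Pi=\{s:\sigma\ge0\}$. For $g$ holomorphic on $\Pi$ and real on $[0,\infty)$, set
$$
\D g(s)=g(\sigma)-\Re g(s),\qquad \|g\|=\sum_{j=0}^{2}\sup_{s\in\Pi}|1+s|^{j+1}|g^{(j)}(s)|.
$$
The function $r(s)=1/(1+s)$ serves for comparison. We have
\begin{equation}\label{eq:Dr}
1\ge\D r(s)=\frac{y^2}{\rho(\rho^2+y^2)}\ge
\begin{cases}y^2/(2\rho^3),&|y|\le\rho,\\ 1/(2\rho),&|y|\ge\rho.\end{cases}
\end{equation}
Since $g'(\sigma)$ is real, Taylor's formula gives
\begin{equation}\label{eq:DTaylor}
|\D g(s)|\le\frac{y^2}{2}\max_{|v|\le|y|}|g''(\sigma+iv)|.
\end{equation}
Using this for $|y|\le\rho$ and the bound $|\D g|\le2\|g\|/\rho$ for $|y|\ge\rho$, we obtain
\begin{equation}\label{eq:Dnorm}
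|\D g|\le4\|g\|\,\D r\quad\text{on }\Pi.
\end{equation}

\paragraph{2. Main results for the $G$ function.}
We start by constructing a phase function which has only real poles and has prescribed saddle points of equal height.
Let $E\subset\N$ be a finite nonempty set and $\bar E=E\cup(-E)\cup\{0\}$. Given $\omega>0$ and a real vector
$\eta=(\eta_m)_{m\in E}$, put $\eta_0=0$, $\eta_{-m}=-\eta_m$ and
$$
\omega_m=m\omega+\eta_m\quad(m\in\bar E),\qquad
\delta(s)=\min\Bigl(1,\ \min_{m\in\bar E\setminus\{0\}}|s-i\omega_m|\Bigr).
$$

\begin{lemma}\label{lm:phase}
There exist an integer $\omega\ge3$, rational numbers $c_1,\ldots,c_N\ge1$, a constant $c>0$ and rational functions
$\phi_j,\chi_{mj}\in\Q(\eta)$, regular at $\eta=0$, such that for all sufficiently small $\eta$ the functions
$$
\phi(s)=\sum_{j=1}^{N}\frac{\phi_j(\eta)}{s+c_j},\qquad \chi_m(s)=\sum_{j=1}^{N}\frac{\chi_{mj}(\eta)}{s+c_j}\quad(m\in E)
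$$
have the following properties. First,
\begin{equation}\label{eq:jets}
(\phi,\phi',\phi'')(0)=(1,-1,2),\qquad
(\phi,\phi',\phi'')(i\omega_m)=\bigl(1-i\eta_m,-1,\tfrac98\bigr)\quad(0\ne m\in\bar E).
\end{equation}
Second,
\begin{equation}\label{eq:ridge}
\D\phi(s)\ge c\,\delta(s)^2\,\D r(s)\qquad(s\in\Pi).
\end{equation}
Third, $\chi_m(\pm i\omega_m)=1$, and $\chi_m(i\omega_l)=0$ for $l\in\bar E\setminus\{m,-m\}$.
\end{lemma}

\textbf{Proof.} We will use the following observation twice.

$(*)$ Let $\Omega$ be a closed half-disk, $z_0\in\Omega$, and let $g\in C^2(\Omega)$ be positive on $\Omega\setminus\{z_0\}$ with
positive definite Hessian at $z_0$. Then there is $c>0$ with the following property. If $\tilde g$ is close enough to $g$ in
$C^2(\Omega)$ and vanishes with its gradient at a point $\tilde z\in\Omega$ close enough to $z_0$, then
$\tilde g(z)\ge c|z-\tilde z|^2$ on $\Omega$.

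Near $z_0$ this follows from Taylor's formula, and on the rest of $\Omega$ from compactness. Note also that (\ref{eq:jets})
forces $\D\phi$ and its gradient to vanish at each $i\omega_m$, $m\ne0$, the Hessian there being
$\mathrm{diag}(\frac78,\frac98)$.

\textbf{Step~1}. We take $\eta=0$ and allow complex poles. Put $r_*(z)=(1+z/8)^{-8}$, so that
$(r_*,r_*',r_*'')(0)=(1,-1,\frac98)$, and let $\phi_*=r+g$, where
$$
g(s)=\sum_{m\in\bar E}g_m(s-im\omega),\qquad g_0=\sum_{j=2}^{4}e_{0j}r^j,\qquad
g_m=r_*+\sum_{j=2}^{4}e_{mj}r^j\quad(m\ne0).
$$
Conditions (\ref{eq:jets}) for $\phi_*$ form a square linear system for the $e_{mj}$. As $\omega\to\infty$, its right hand side
tends to zero. Its matrix tends to a block diagonal matrix whose blocks are the Wronskian matrix of $r^2,r^3,r^4$ at $0$, which is
invertible. So for large $\omega$ the solution is unique and $e_{mj}=o(1)$. By uniqueness $e_{-m,j}=\overline{e_{mj}}$, so that
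$\phi_*$ is real on $[0,\infty)$. Further,
\begin{equation}\label{eq:gm}
|g_m^{(j)}(z)|\le C_m|1+z|^{-2-j}\quad(z\in\Pi,\ j\le2),\qquad C_m=O(1),\quad C_0=o(1).
\end{equation}
We verify (\ref{eq:ridge}) for $\phi_*$ in three regions.

If $|y|\le\rho$, then $|1+s-im\omega|\ge\max(\rho,\omega/2)$ for $m\ne0$. Hence $\rho|g(s)|=o(1)$ and $\rho^3|g''(s)|=o(1)$
uniformly in this region. By (\ref{eq:Dr}) and (\ref{eq:DTaylor}), $\D\phi_*\ge\frac12\D r$ there for large $\omega$.

Next suppose that $|y|\ge\rho$ and $|s-im\omega|\ge R_0$ for all $m\ne0$. Then (\ref{eq:gm}) gives
$\rho|g(s)|\le O(1/R_0)+o(1)$, while $\rho|g(\sigma)|=o(1)$ by the first case. Fix a large $R_0$. Then (\ref{eq:Dr}) again gives
$\D\phi_*\ge\frac12\D r$ for large $\omega$.

Finally, let $s=im\omega+z$ with $m\ne0$, $z\in\Pi$, $|z|\le R_0$. On this half-disk $\D\phi_*(s)$ converges in $C^2$ to
$r(\Re z)-\Re r_*(z)$ as $\omega\to\infty$. We have $|r_*(z)|\le r_*(\Re z)\le r(\Re z)$, where the first inequality is strict if
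$\Im z\ne0$ and the second if $\Re z>0$. Thus the limit is positive for $z\ne0$. Its Hessian at $0$ is
$\mathrm{diag}(\frac78,\frac98)$, so $(*)$ yields $\D\phi_*(s)\ge c|z|^2$.

Therefore $\phi_*$ satisfies (\ref{eq:jets}) and (\ref{eq:ridge}) with $\eta=0$ for a large integer $\omega$, which we now fix.

\textbf{Step~2}. We move the poles to the real axis. The function $(1+s)\phi_*(s)$ is holomorphic on $\Pi\cup\{\infty\}$, and
$\zeta=2r(s)-1$ maps this set onto the closed unit disk. Hence $\phi_*=r\sum_kd_k\zeta^k$ with real, geometrically decreasing $d_k$.
As $\|r\zeta^k\|=O(1+k^2)$, the function $\phi_*$ is a limit in norm of real linear combinations of $r,r^2,\ldots$ In turn,
$r^j$ is the limit in norm of $\prod_{l=1}^{j}(1+l\epsilon+s)^{-1}$ as $\epsilon\downarrow0$ through rational values. By partial
fractions, $\phi_*$ can be approximated in norm by a linear combination $\tilde\phi$, with rational coefficients, of
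fractions $1/(s+v)$ with rational $v\ge1$.

To restore (\ref{eq:jets}) we add to $\tilde\phi$ a function $\sum_{j=1}^{N_0}e_j/(s+j)$ with real $e_j$ and $N_0=3|\bar E|$.
Prescribing its value and first two derivatives at $0$ and at $i\omega_m$, $m\in E$, amounts to $N_0$ real linear equations.
Their coefficients lie in $\Q(\eta)$ and are regular at $0$. The system is nonsingular for small $\eta$, since a solution of the
homogeneous system has a numerator of degree less than $N_0$ with $N_0$ zeros. We obtain a function $\phi$ of the required form
which satisfies (\ref{eq:jets}), and
$$
\|\phi-\phi_*\|=O\bigl(\|\tilde\phi-\phi_*\|+|\eta|\bigr).
$$
Fix $\tilde\phi$ close to $\phi_*$ and let $\eta$ be small. Then (\ref{eq:ridge}) follows from $(*)$ in the half-disks
$|s-im\omega|\le1$, $m\ne0$, and from (\ref{eq:Dnorm}) and Step~1 outside them. The same linear system with other right hand
sides produces the functions $\chi_m$. $\hfill\square$

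\medskip

The saddle points will contribute cosines of nearly equal amplitude. The next lemma extracts an arbitrary cosine sum from such
terms. Given $K\in\N$, put $J=10(6K+1)$, $l_k=4J+6k$ and
\begin{equation}\label{eq:E}
E_0=\{4j+1,\,8j+3:\ 0\le j<J/2\},\qquad E_k=l_k+\{0,1,3,4\},\qquad E=\bigcup_{k=0}^{K}E_k.
\end{equation}
The union is disjoint and $|E_0|=J$. For real numbers $\gamma_k,\nu_k$, $1\le k\le K$, define $\nu^{(m)}=\nu_k$ if $m\in E_k$ and
$\nu^{(m)}=0$ if $m\in E_0$. Define $\gamma^{(m)}=\gamma_k$ if $m=l_k$ and $\gamma^{(m)}=0$ for all other $m\in E$.

\begin{lemma}\label{lm:carrier}
Suppose $h\ge1$, $|\gamma_k|\le h$ and $\epsilon=\frac{7}{36}Jh^{-4}$. For real $\theta$ and $x$ set
$$
\Theta(\theta,x)=J+\sum_{m\in E}e^{\epsilon\gamma^{(m)}}\cos\bigl(m\theta+\nu^{(m)}x\bigr).
$$
Then, with constants depending only on $K$,
$$
\Theta(\theta,x)\ge\epsilon\sum_{k=1}^{K}\gamma_k\cos\nu_kx-Ch^{-6},\qquad
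\Theta(\pi,x)=\epsilon\sum_{k=1}^{K}\gamma_k\cos\nu_kx+O(h^{-6}).
$$
\end{lemma}

\textbf{Proof.} Let $\Theta_0$ be the same sum with $\epsilon=0$, and write $\theta=\pi+2v$. For odd $m$ we have
$1+\cos m\theta=2\sin^2mv$. From $v=(8j+3)v-2(4j+1)v$ we get $|\sin v|\le|\sin(8j+3)v|+2|\sin(4j+1)v|$, and so
$$
\sin^2v\le5\bigl(\sin^2(8j+3)v+\sin^2(4j+1)v\bigr).
$$
Consequently $J+\sum_{m\in E_0}\cos m\theta\ge2(6K+1)\sin^2v$. With $z=e^{i\theta}$, the terms from $E_k$, $k\ge1$, add up to
$\Re[e^{i\nu_kx}z^{l_k}(1+z)(1+z^3)]$, which is at most $3|1+z|^2=12\sin^2v$ in modulus. Thus $\Theta_0\ge2\sin^2v$ and
$\Theta_0(\pi,x)=0$. As $l_k$ is even, $|z^{l_k}-1|\le2l_k|\sin v|$. Since $\epsilon\gamma_k=O(h^{-3})$, it follows that
$$
\Theta=\Theta_0+\epsilon\sum_{k=1}^{K}\gamma_k\cos\nu_kx+O\bigl(h^{-3}|\sin v|+h^{-6}\bigr).
$$
The first claim follows on completing the square in $|\sin v|$, and the second on setting $v=0$. $\hfill\square$

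\medskip

For vectors $\a,\b\in\Z[\xi]^p$ we denote by $W_\xi$ and $G_\xi$ the functions (\ref{eq:W}) and (\ref{eq:Mellin}) with the
parameters $\a(\xi),\b(\xi)$. We call $(\a,\b)$ a \emph{polynomial family of order $p$} if all $a_j,b_j$ are positive on $\R^d$
and $\sum_j(b_j-a_j)=2$ identically.

\begin{theorem}\label{th:transfer}
For each $K\in\N$ there is $p\in\N$ with the following property. Let $\gamma_k,\nu_k\in\Rr$, $k=1,\ldots,K$, and
\begin{equation}\label{eq:S}
S_\xi(x)=x^2+\sum_{k=1}^{K}\gamma_k(\xi)\cos\bigl(\nu_k(\xi)x\bigr).
\end{equation}
Then there is a polynomial family of order $p$ such that for every $\xi\in\R^d$\emph{:}

\emph{(i)} if $\min_{\R}S_\xi\ge1$, then $G_\xi>0$ on $(0,1)$\emph{;}

\emph{(ii)} if $\min_{\R}S_\xi\le-1$, then $G_\xi$ takes a negative value in $(0,1)$.
\end{theorem}

\textbf{Proof.} Apply Lemma~\ref{lm:phase} to the set (\ref{eq:E}). In this proof the positive constants $c,C$ and the implied
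constants depend only on $K$, unless a subscript indicates otherwise. Let $h$ be a power of $2+|\xi|^2$ such that
$h\ge|\gamma_k|$, $h\ge|\nu_k|$ and $h\ge h_0$ on $\R^d$, where $h_0=h_0(K)$ is sufficiently large. The proof has five steps.

\textbf{Step~1}. We define the family. In the notation of Lemma~\ref{lm:carrier} put
$$
\lambda=h^6,\quad\Lambda=\lambda^4,\quad\kappa=\frac{8J}{3},\quad\eta_m=h^{-10}\nu^{(m)},\quad
\chi=\epsilon\sum_{m\in E}\gamma^{(m)}\chi_m.
$$
Since $|\eta_m|\le h^{-9}$, Lemma~\ref{lm:phase} applies for every $\xi$, and $\phi_j,\chi_{mj}$ become elements of $\Rr$
bounded by $C$. Hence
\begin{equation}\label{eq:phibound}
|\phi^{(j)}(s)|+|\chi^{(j)}(s)|\le C|1+s|^{-j-1}\qquad(\Re s\ge-\tfrac12,\ j\le3)
\end{equation}
and
$$
\Lambda\phi(s)+\chi(s)=\sum_{j=1}^{N}\frac{\beta_j}{s+c_j},\qquad\beta_j\in\Rr,\quad\beta_j=\Lambda\phi_j+O(1).
$$
Taking a common denominator, choose $L\in\Z[\xi]$ such that $L\ge\Lambda^3$ on $\R^d$ and $L\beta_j$, $Lc_j$ and
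$L/(3h^{17})$ belong to $\Z[\xi]$. With $z_j=L^2(s+c_j)$ define
$$
V_j(s)=\frac{\Gamma(z_j)\,\Gamma(z_j+L+L\beta_j)}{\Gamma(z_j+L)\,\Gamma(z_j+L\beta_j)},
$$
\begin{equation}\label{eq:Phi}
\Phi_0(s)=\frac{s+\kappa/\lambda}{s+1/\lambda}\,\frac{e^{-\Lambda}}{(1+s/\lambda)^{2}}\prod_{j=1}^{N}V_j(s),\qquad
\Phi(s)=\frac{s+h^{-17}}{s}\,\Phi_0(s).
\end{equation}
Each of the six linear factors in $\Phi$ can be rewritten by means of the identity
$s+v=L^{-2}\Gamma(L^2s+L^2v+1)/\Gamma(L^2s+L^2v)$. Set $A=L^8$. Then
\begin{equation}\label{eq:WPhi}
W_\xi(s)=\mathrm{const}\cdot\Phi\bigl((s+A)/L^2\bigr),
\end{equation}
with a positive constant depending on $\xi$, defines a polynomial family of order $p=2N+6$. Its parameters are positive because
$|\beta_j|\le L$.

Next we compare $\prod V_j$ with $e^{\Lambda\phi+\chi}$. We have
$\log V_j=\int_0^L\!\int_0^{L\beta_j}\psi'(z_j+v+v')\,dv'dv$, where $\psi=\Gamma'/\Gamma$. Insert
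$\psi'(z)=\int_0^\infty te^{-zt}(1-e^{-t})^{-1}dt$ and rescale $t$. For $\Re s\ge-\frac12$ this gives
$$
\log V_j(s)=\int_0^\infty e^{-st}k_j(t)\,dt,\qquad
k_j(t)=\beta_je^{-c_jt}\,\frac{\mathcal{E}(t/L)\,\mathcal{E}(\beta_jt/L)}{\mathcal{E}(t/L^2)},
$$
where $\mathcal{E}(v)=(1-e^{-v})/v$. As $|\log\mathcal{E}(v)|\le|v|$ for real $v$,
\begin{equation}\label{eq:kj}
|k_j(t)-\beta_je^{-c_jt}|\le|\beta_j|e^{-t}\bigl(e^{(|\beta_j|+2)t/L}-1\bigr)\le C\Lambda^{-1}e^{-3t/4}.
\end{equation}
Therefore
\begin{equation}\label{eq:Phi0}
\Phi_0(s)=R(s)e^{\Lambda(\phi(s)-1)},\qquad
R(s)=\frac{s+\kappa/\lambda}{s+1/\lambda}\,\frac{e^{\chi(s)+\Delta(s)}}{(1+s/\lambda)^2},
\end{equation}
where $\Delta$ is holomorphic and $O(\Lambda^{-1})$ in the half-plane $\Re s\ge-\frac12$.

Let $f_0$ and $f$ be the inverse Laplace transforms of $\Phi_0$ and $\Phi$, that is,
\begin{equation}\label{eq:f}
f_0(t)=\frac{1}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\Phi_0(s)e^{st}ds\quad(\sigma>-1/\lambda),\qquad
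f(t)=f_0(t)+h^{-17}\int_0^tf_0(v)\,dv.
\end{equation}
The first integral converges absolutely. Both functions are continuous on $\R$ and vanish for $t\le0$.
By (\ref{eq:Mellin}) and (\ref{eq:WPhi}),
\begin{equation}\label{eq:Gf}
G_\xi(v)=\mathrm{const}\cdot v^Af(-L^2\log v)
\end{equation}
with a positive constant. So we have to determine the sign of $f$ on $(0,\infty)$.

\textbf{Step~2}. We show that $f_0>0$ on $(0,t_*]$ for some $t_*=t_*(K)>0$. Divide (\ref{eq:ridge}) by $y^2$ and let $y\to0$.
Together with (\ref{eq:phibound}) this gives
\begin{equation}\label{eq:convex}
c\rho^{-3}\le\phi''(\sigma)\le C\rho^{-3}\qquad(\sigma\ge0).
\end{equation}
Letting $\sigma\to\infty$ we find $\sum_j\phi_j\ge c$. By (\ref{eq:kj}), the function $k=\sum_jk_j$ equals
$\Lambda\sum_j\phi_je^{-c_jt}+O(1)$, so it is positive on an interval $[0,t_*]$ depending only on $K$. The product $\prod V_j$
is the Laplace transform of the unit mass at $0$ plus the density $\sum_{n\ge1}k^{*n}/n!$, and this measure is nonnegative on
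$[0,t_*]$. Since $\kappa>1$, the rational factor of $\Phi_0$ in (\ref{eq:Phi}) is the Laplace transform of a function positive on
$(0,\infty)$. The claim follows by convolution.

\textbf{Step~3}. We show that $f_0>0$ on $[t_*,\Lambda-U\lambda^2]$ if $U$ is a large constant and $h_0$ is large in terms of $U$.
By (\ref{eq:convex}), $-\phi'$ decreases from $1$ to $0$ on $[0,\infty)$. Given $t$ in this interval, define $\sigma>0$ by
$-\Lambda\phi'(\sigma)=t$. From $U\lambda^{-2}\le1+\phi'(\sigma)\le C\sigma$ and $t_*\le C\Lambda\rho^{-2}$ we get
$$
\sigma\ge cU\lambda^{-2},\qquad\rho\le C\lambda^2.
$$
Put $w=(\Lambda\phi''(\sigma))^{-1/2}$. This number is comparable to $\rho^{3/2}\lambda^{-2}$, so $w/\rho\le C/\lambda$.
Treating $\sigma\le1$ and $\sigma\ge1$ separately we also find $w/(\sigma+1/\lambda)\le C/\lambda$. As $\Phi_0(\sigma)>0$,
the number $f_0(t)$ has the sign of
$$
I=\int_{-\infty}^{\infty}\frac{R(\sigma+iy)}{R(\sigma)}
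\exp\Bigl(\Lambda\bigl[\phi(\sigma+iy)-\phi(\sigma)-iy\phi'(\sigma)\bigr]\Bigr)dy.
$$
Formula (\ref{eq:Phi0}) and Cauchy's estimate for the bounded function $\chi+\Delta$ show that on this line
\begin{equation}\label{eq:Rbounds}
\left|\frac{R(s)}{R(\sigma)}\right|\le\frac{C}{1+y^2/(\sigma+\lambda)^2},\qquad
\left|\frac{R'(s)}{R(s)}\right|\le\frac{C}{\sigma+1/\lambda}.
\end{equation}
For $|y|\le Uw$ the exponent equals $-y^2/(2w^2)+O(U^3w/\rho)$ by (\ref{eq:phibound}), and $R(s)/R(\sigma)=1+O_U(1/\lambda)$.
So this range contributes $w\bigl(\sqrt{2\pi}+O(e^{-cU^2})+O_U(1/\lambda)\bigr)$.

For $|y|>Uw$ we use the fact that the exponential has modulus $e^{-\Lambda\D\phi(s)}$, and apply (\ref{eq:ridge}),
(\ref{eq:Dr}) and (\ref{eq:Rbounds}). There are three cases.
\begin{itemize}
\item Where $\delta(s)=1$ and $|y|\le\rho$, we have $\Lambda\D\phi\ge c(y/w)^2$. The contribution is $O(we^{-cU^2})$.
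\item Where $\delta(s)=1$ and $|y|\ge\rho$, we have $\Lambda\D\phi\ge c\Lambda/\rho\ge c\lambda^2$. The contribution is
$O(\lambda^2e^{-c\lambda^2})=O(w/\lambda)$.
\item Where $\delta(s)=|s-i\omega_m|<1$, we have $\D r\ge c$, and so $\Lambda\D\phi\ge cU^2+c\Lambda(y-\omega_m)^2$.
The contribution is $O(\lambda^{-2}e^{-cU^2})=O(we^{-cU^2})$.
\end{itemize}
Altogether $I/w=\sqrt{2\pi}+O(e^{-cU^2})+O_U(1/\lambda)>0$.

\textbf{Step~4}. Introduce the variables $u$, $x$ and $\theta$ by
$$
t=\Lambda+\lambda^2u,\qquad u=h^{-2}x,\qquad\theta=\omega t.
$$
We claim that, uniformly for $t>0$,
\begin{equation}\label{eq:central}
\lambda^2f_0(t)=\frac{4}{3\sqrt\pi}\,e^{-4u^2/9}\,\Sigma(t)+O\bigl(h^{-6}e^{-u}\bigr),\qquad
\Sigma(t)=J\bigl(e^{7u^2/36}-1\bigr)+\Theta(\theta,x).
\end{equation}
Take $\sigma=-\lambda^{-2}$ in (\ref{eq:f}). On this line $|e^{st}|\le e^{-u}$ and $|R(s)|\le C/(1+y^2/\lambda^2)$.
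Let $r_0=r_0(K)>0$ be small. If $|y-\omega_m|\ge r_0$ for all $m\in\bar E$, then $\Re\phi(iy)\le1-c$ by (\ref{eq:ridge}), and so
$\Re\phi(s)\le1-c/2$ by (\ref{eq:phibound}). This part of the line contributes $O(\lambda e^{-c\Lambda}e^{-u})$ to $f_0(t)$,
which is negligible.

On the segment $|y-\omega_m|\le r_0$ write $s=i\omega_m+\lambda^{-2}z$ with $z=-1+iv$. Extend the notation by
$\nu^{(-m)}=-\nu^{(m)}$, $\nu^{(0)}=0$ and $\gamma^{(-m)}=\gamma^{(m)}$. Since $\eta_m(t-\Lambda)=\nu^{(m)}x$, conditions
(\ref{eq:jets}) give
$$
\Lambda(\phi(s)-1)+st=i\bigl(m\theta+\nu^{(m)}x\bigr)+uz+q_mz^2+O(\lambda^{-2}|z|^3),
$$
where $q_0=1$ and $q_m=9/16$ for $m\ne0$. We choose $r_0$ so small that the remainder is at most $|z|^2/4$ in modulus.
Further, (\ref{eq:Phi0}), the values of $\chi$ at the points $i\omega_m$ and the inequality $|s+1/\lambda|\ge1/(2\lambda)$ yield
$$
R(s)=R_m+O(|z|/\lambda),\qquad R_m=\begin{cases}\kappa,&m=0,\\ e^{\epsilon\gamma^{(m)}},&m\ne0.\end{cases}
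$$
Hence on this segment
$$
\Phi_0(s)e^{st}=R_me^{i(m\theta+\nu^{(m)}x)}e^{uz+q_mz^2}+O\bigl(\lambda^{-1}e^{-u}|z|^3e^{-v^2/4}\bigr).
$$
Extending the integral of the main term to the whole line $\Re z=-1$ costs $O(e^{-c\Lambda}e^{-u})$, and
$$
\frac{1}{2\pi i}\int_{-1-i\infty}^{-1+i\infty}e^{uz+qz^2}dz=\frac{e^{-u^2/(4q)}}{2\sqrt{\pi q}}.
$$
Summing over $m\in\bar E$ we arrive at
$$
2\sqrt\pi\,\lambda^2f_0(t)=\kappa e^{-u^2/4}
+\frac83e^{-4u^2/9}\sum_{m\in E}e^{\epsilon\gamma^{(m)}}\cos\bigl(m\theta+\nu^{(m)}x\bigr)+O(\lambda^{-1}e^{-u}).
$$
This is (\ref{eq:central}), because $\kappa=8J/3$ and $\frac49-\frac14=\frac7{36}$.

In particular $\lambda^2|f_0(t)|\le Ce^{-u}$, whence $\int_t^\infty|f_0|\le Ce^{-u}$. As
$\int_0^\infty f_0=\Phi_0(0)=\kappa+O(\Lambda^{-1})$, formula (\ref{eq:f}) becomes
\begin{equation}\label{eq:plateau}
\lambda^2f(t)=\lambda^2f_0(t)+h^{-5}\bigl(\kappa+O(\Lambda^{-1})+O(e^{-u})\bigr).
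\end{equation}

\textbf{Step~5}. Fix $U=U(K)$ so large that Step~3 applies and that the last bracket in (\ref{eq:plateau}) exceeds $\kappa/2$
for $u\ge U$.

Suppose that $\min S_\xi\ge1$. Since $J(e^{7u^2/36}-1)\ge\epsilon x^2$, Lemma~\ref{lm:carrier} gives
$\Sigma(t)\ge\epsilon S_\xi(x)-Ch^{-6}\ge ch^{-4}$ for all $t$. If $t>0$ and $u\le-U$, then $f_0>0$ on $(0,t]$ by Steps~2 and~3,
so $f(t)>0$. In the remaining ranges (\ref{eq:central}) and (\ref{eq:plateau}) give
$$
\lambda^2f(t)\ge ch^{-4}-Ch^{-5}>0\quad(|u|\le U),\qquad
\lambda^2f(t)\ge\tfrac12\kappa h^{-5}-Ch^{-6}>0\quad(u\ge U).
$$
This proves (i).

Suppose now that $S_\xi(x_0)\le-1$. Then $x_0^2\le Kh$. As $\theta=\omega(\Lambda+h^{10}x)$, there is $x$ with
$|x-x_0|\le\pi h^{-10}$ and $\theta\equiv\pi\pmod{2\pi}$. Between $x_0$ and $x$ we have $|S_\xi'|\le Ch^2$, so
$S_\xi(x)\le-\frac12$. Let $t_0$ be the corresponding value of $t$. Since $u^4=h^{-8}x^4=O(h^{-6})$, Lemma~\ref{lm:carrier} gives
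$\Sigma(t_0)=\epsilon S_\xi(x)+O(h^{-6})$. By (\ref{eq:central}) and (\ref{eq:plateau}),
\begin{equation}\label{eq:negative}
f(t_0)\le-c\lambda^{-2}h^{-4}.
\end{equation}
This proves (ii). $\hfill\square$

\medskip

We turn to arithmetic. Call a set $X\subset\Z^d$ a \emph{polynomially bounded Diophantine set} if there are
$P\in\Z[\xi,y_1,\ldots,y_k]$ and $M\in\Z[\xi]$ such that
$$
X=\bigl\{n\in\Z^d:\ P(n,\y)=0\ \text{for some}\ \y\in\Z^k\ \text{with}\ |\y|^2\le M(n)\bigr\}.
$$

\begin{lemma}\label{lm:encoding}
For every such set $X$ there is a finite sum $T_\xi(x)=\sum_l\gamma_l(\xi)\cos(\nu_l(\xi)x)$ with $\gamma_l\in\Rr$ and
$\nu_l\in\Z[\xi]$, nonnegative for all real $\xi$ and $x$, such that
$$
\min_{\R}T_n\le1\quad(n\in X),\qquad\min_{\R}T_n>18\quad(n\in\Z^d\setminus X).
$$
\end{lemma}

\textbf{Proof.} Replace $P$ by $P^2+(M-|\y|^2-|\mathbf{z}|^2)^2$ with four new unknowns $\mathbf{z}$. By Lagrange's four square
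theorem this does not change $X$. So we may assume that $P$ has degree $e\ge1$ in $\y$ and that every integer solution of
$P(n,\y)=0$ satisfies $|\y|^2\le M(n)$. Let $\tilde P(\xi,y_0,\y)=y_0^eP(\xi,\y/y_0)$.

Let $Q$ be a power of $2+|\xi|^2$ with $Q^2\ge100(1+|M|)$, and let $Z$ be a high power of $Q$. For $j=0,\ldots,k$ put
$$
m_j=1+(j+1)k!\,Z,\qquad m=m_0m_1\cdots m_k,\qquad\theta_j=\frac{m}{m_j}\,x,\qquad Y_j=m_j\sin\theta_j,
$$
and define
$$
T_\xi(x)=Z^2(1-\cos mx)+Q^{-2}\sum_{j=0}^{k}m_j^2(1-\cos\theta_j)+(Y_0^2-39)^2+\tilde P(\xi,Y_0,\ldots,Y_k)^2.
$$
This is nonnegative. Every monomial contains an even number of sines, so $T_\xi$ has the required form.

Let $\xi=n\in\Z^d$. The integers $m_j$ are pairwise coprime: a prime dividing two of them divides their difference, hence
$k!\,Z$, which is impossible. Write $mx=2\pi(l+v)$ with $l\in\Z$ and $|v|\le\frac12$, and choose integers $y_j\equiv l\pmod{m_j}$
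with $|y_j+v|\le m_j/2$. Then $\theta_j\equiv2\pi(y_j+v)/m_j\pmod{2\pi}$. Assume for the moment that
\begin{equation}\label{eq:small}
|v|\le2/Z,\qquad|y_j|\le2Q\quad(0\le j\le k).
\end{equation}
Then $Y_j=2\pi y_j+O(Z^{-1}+Q^3Z^{-2})$. The coefficients of $\tilde P(n,\cdot)$ are bounded by a fixed power of $Q$. Hence, if
$Z$ is a sufficiently high power of $Q$, the sum of the last two terms of $T_n(x)$ differs by less than $\frac14$ from
\begin{equation}\label{eq:test}
(4\pi^2y_0^2-39)^2+(2\pi)^{2e}\tilde P(n,y_0,\y)^2.
\end{equation}
As $4\pi^2=39.478\ldots$, the number (\ref{eq:test}) is less than $\frac14$ if $y_0=\pm1$ and $P(n,y_0\y)=0$, and is greater than
$39$ otherwise.

Recall that $8w^2\le1-\cos2\pi w\le2\pi^2w^2$ for $|w|\le\frac12$. If $T_n(x)\le18$, then the first two terms of $T_n$ force
(\ref{eq:small}). So (\ref{eq:test}) is less than $39$, and $n\in X$. Conversely, suppose that $P(n,\y)=0$ and put $y_0=1$.
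By the Chinese remainder theorem there is $l$ with $l\equiv y_j\pmod{m_j}$ for all $j$. At $x=2\pi l/m$ we have $v=0$,
(\ref{eq:small}) holds, and $T_n(x)\le2\pi^2(1+M(n))Q^{-2}+\frac12<1$. $\hfill\square$

\medskip

We can now prove the universality theorem.

\begin{theorem}\label{th:universal}
For every polynomially bounded Diophantine set $X\subset\Z^d$ there is a polynomial family of gamma ratios with the following
properties.

\emph{(i)} If $\xi\in\R^d$ and $\mathrm{dist}(\xi,X)\ge\frac12$, then $G_\xi>0$ on $(0,1)$ and $W_\xi$ is completely monotonic.

\emph{(ii)} If $\xi\in X$, then $G_\xi$ changes sign in $(0,1)$ and $W_\xi$ is not completely monotonic.

\noindent In particular, $X=\{n\in\Z^d:\ W_n\ \text{is not completely monotonic}\}$.
\end{theorem}

\textbf{Proof.} Put $q=2+|\xi|^2$ and let $B$ be a high power of $q$. The constants in this proof do not depend on $\xi$ or on
this power. With $T_\xi$ from Lemma~\ref{lm:encoding} define
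\begin{multline*}
S_\xi(x)=x^2+T_\xi(Bx)+B(1+\cos x)\\
+\sum_{j=1}^{d}\Bigl\{B(1-\cos2\xi_jx)+B^4(\sin2\xi_jx-\xi_j\sin2x)^2\Bigr\}-12.
\end{multline*}
This function has the form (\ref{eq:S}). We check the hypotheses of Theorem~\ref{th:transfer} in both cases.

Let $\xi=n\in X$. The function $T_n$ has period $2\pi$, so $T_n(Bx)\le1$ for some $x=\pi+v$ with $|v|\le\pi/B$. As
$\sin2n_jv-n_j\sin2v=O(q^{3/2}|v|^3)$, we obtain
$$
S_n(x)\le\pi^2-11+O(q^3/B)<-1.
$$

Now let $\xi\in\R^d$ be arbitrary and suppose that $S_\xi(x)<1$. By evenness we may take $x\ge0$. Each of the nonnegative terms of
$S_\xi(x)$ is less than $13$. Write $x=\pi+v$ and $2\xi_jx=2\pi n_j+v_j$ with $n_j\in\Z$ and $|v_j|\le\pi$. From $x^2<13$ we get
$|v|\le\pi$. The terms with the factor $B$ then show that $v$ and $v_j$ are $O(B^{-1/2})$, and the terms with the factor $B^4$
show that $\sin v_j-\xi_j\sin2v=O(B^{-2})$. Therefore
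$$
2\pi(\xi_j-n_j)=v_j-2\xi_jv=\sin v_j-\xi_j\sin2v+O(qB^{-3/2})=O(qB^{-3/2}).
$$
In particular $|\xi-n|<\frac12$. The coefficients and frequencies of $T$ lie in $\Rr$ together with their derivatives. By the mean
value theorem there is a constant $C$ such that
$$
|T_\xi(Bx)-T_n(Bx)|\le q^C(1+Bx)|\xi-n|=O(q^{C+1}B^{-1/2})<1.
$$
Thus $T_n(Bx)<14$, and $n\in X$ by Lemma~\ref{lm:encoding}. We have shown that $\min S_\xi\ge1$ whenever
$\mathrm{dist}(\xi,X)\ge\frac12$.

Theorem~\ref{th:transfer} now gives (i), and gives a negative value of $G_\xi$ in case (ii). Positive values exist as well, by
(\ref{eq:Mellin}). $\hfill\square$

\medskip

We combine Theorem~\ref{th:universal} with two known results. The first is due to Davis, Putnam, Robinson and
Matiyasevich \cite{Matiyasevich}, and the second to Manders and Adleman \cite{MandersAdleman}.

\begin{known}\label{th:DPRM}
There is $P\in\Z[n,y_1,\ldots,y_k]$ such that the set of those $n\in\N$ for which $P(n,\y)=0$ has no solution
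$\y\in\Z^k$ is not recursively enumerable.
\end{known}

\begin{known}\label{th:MA}
It is NP-complete to decide, given $n_1,n_2,n_3\in\N_0$ in binary, whether the equation $n_1y_1^2+n_2y_2=n_3$ has a solution
$y_1,y_2\in\N_0$.
\end{known}

\begin{corollary}\label{cr:undecidable}
For every sufficiently large fixed $p$, no algorithm decides whether a given polynomial family $\a,\b\in\Z[\tau]^p$ in one
variable has the property that
$$
s\mapsto\prod_{j=1}^{p}\frac{\Gamma(s+a_j(\tau))}{\Gamma(s+b_j(\tau))}
$$
is completely monotonic for all $\tau\in\R$. The set of families with this property is not even recursively enumerable.
The same is true if the degrees are bounded by a suitable absolute constant, and if $\tau$ ranges over $[0,\infty)$ or over $\N$.
\end{corollary}

\textbf{Proof.} Take $P$ from Theorem~\ref{th:DPRM} and apply Theorem~\ref{th:universal} to
$$
X=\{(n,\tau)\in\Z^2:\ P(n,\y)=0\ \text{for some}\ \y\in\Z^k\ \text{with}\ |\y|^2\le\tau\}.
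$$
We obtain one fixed family $\a(n,\tau),\b(n,\tau)$. Substituting $n\in\N$ is a computable operation, and it produces a family in
$\tau$ of fixed order and bounded degree. If $P(n,\y)=0$ has no solution, then the line $\{n\}\times\R$ is at distance at least $1$
from $X$, so all members of this family are completely monotonic. If there is a solution, then complete monotonicity fails for all
large integers $\tau$. It remains to apply Theorem~\ref{th:DPRM}. The order can be raised by appending equal entries to $\a$ and
$\b$. $\hfill\square$

\begin{corollary}\label{cr:hard}
For every sufficiently large fixed $p$, it is coNP-hard to decide, given $\a,\b\in\N^p$ in binary, whether the ratio
\emph{(\ref{eq:W})} is completely monotonic. It is NP-hard to decide whether $G$ has a zero in $(0,1)$.
\end{corollary}

\textbf{Proof.} By the four square theorem, a triple $n\in\N_0^3$ is a solvable instance of Theorem~\ref{th:MA} if and only if
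$n_1y_1^2+n_2(y_2^2+\cdots+y_5^2)=n_3$ for some $\y\in\Z^5$ with $|\y|^2\le n_3$. Apply Theorem~\ref{th:universal} to the set
defined by this condition. The reduction consists in evaluating $2p$ fixed polynomials at $n$, which takes polynomial time.
$\hfill\square$

\begin{corollary}\label{cr:primes}
There is a polynomial family in one variable such that, for each integer $n\ge2$, the ratio $W_n$ is completely monotonic if and
only if $n$ is prime.
\end{corollary}

\textbf{Proof.} An integer $n\ge2$ is composite if and only if $(2+|\y|^2)(2+|\y'|^2)=n$ for some $\y,\y'\in\Z^4$. Every such
solution has $|\y|^2+|\y'|^2\le n$. $\hfill\square$

\medskip

\textbf{Remark.} The ratios (\ref{eq:W}) are among the ratios (\ref{eq:Wgeneral}). So Corollaries~\ref{cr:undecidable}
and~\ref{cr:hard} apply to the delta neutral $H$ function and to the general existence problem for moments of gamma type.
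Logarithmic complete monotonicity behaves differently. Its criterion (\ref{eq:Muntz}) is a formula in the language of the real
exponential field. By the theorem of Macintyre and Wilkie \cite{MacWilkie}, Schanuel's conjecture therefore implies that the
logarithmic analogue of the problem in Corollary~\ref{cr:undecidable} is decidable.

\paragraph{3. Consequences for the generalized hypergeometric functions.}
The functions in this section are averages of $G$ against positive kernels. Averaging preserves positivity but may erase a change
of sign. The large shift $A$ in (\ref{eq:WPhi}) was introduced to prevent this. For $x\ge0$ put
$$
F_1(x)={}_pF_p\!\left(\left.\begin{matrix}\a\\\b\end{matrix}\right|-x\right),\qquad
F_2(x)={}_{p+1}F_p\!\left(\left.\begin{matrix}2A,\a\\\b\end{matrix}\right|-x\right),
$$
$$
F_3(x)={}_{p+1}F_{p+2}\!\left(\left.\begin{matrix}2A,\a\\2A+1,4A,\b\end{matrix}\right|-x\right),
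$$
where $F_2$ is continued analytically along the positive half-line.

\begin{theorem}\label{th:hyper}
Let $X$ be a polynomially bounded Diophantine set. Let $\a,\b$ be the family constructed in Theorem~\emph{\ref{th:universal}},
and let $A\in\Z[\xi]$ be the positive polynomial from \emph{(\ref{eq:WPhi})}. If $\mathrm{dist}(\xi,X)\ge\frac12$, then $F_1$, $F_2$
and $F_3$ are positive on $[0,\infty)$. If $\xi\in X$, then each of them changes sign on $(0,\infty)$.
\end{theorem}

\textbf{Proof.} Termwise integration with the help of (\ref{eq:Mellin}), and analytic continuation in the case of $F_2$, give the
known representations (see \cite{KarpJMS})
\begin{equation}\label{eq:Frep}
F_j(x)=\frac{1}{W_\xi(0)}\int_0^1\K_j(xv)\,G_\xi(v)\,\frac{dv}{v},
\end{equation}
where $\K_1(v)=e^{-v}$, $\K_2(v)=(1+v)^{-2A}$ and $\K_3(v)={}_1F_2(2A;2A+1,4A;-v)$. The last kernel is positive too. Indeed, by
\cite[\S5.4]{Watson},
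$$
{}_1F_2(2A;2A+\tfrac12,4A;-v)={}_0F_1(;2A+\tfrac12;-v/4)^2,
$$
and $\K_3(v)$ is the mean value of this function at $vw$, where $w$ has the beta distribution with parameters $2A+\frac12$ and
$\frac12$. So the first claim follows from Theorem~\ref{th:universal}.

For $0<s<2A$ the Mellin transforms of $\K_1$, $\K_2$, $\K_3$ are positive multiples of
$$
\Gamma(s),\qquad\Gamma(s)\Gamma(2A-s),\qquad\frac{\Gamma(s)\Gamma(2A-s)}{\Gamma(2A+1-s)\Gamma(4A-s)},
$$
the third by the Weber--Schafheitlin integral \cite[\S13.41]{Watson} and the beta average just described. Let $V$ be a random
variable with density proportional to $v^{A-1}\K_j(v)$. The variance of $\log V$ is the second logarithmic derivative of the
Mellin transform at $s=A$. In all three cases it is at most $2\psi'(A)\le4/A$.

Now let $\xi\in X$. We use the notation of the proof of Theorem~\ref{th:transfer}. By (\ref{eq:Gf}) and (\ref{eq:Frep}), $F_j(x)$
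is a positive multiple of $\mathbb{E}f\bigl(L^2(\log x-\log V)\bigr)$. Take $t_0$ from (\ref{eq:negative}) and choose $x$ so that
$L^2(\log x-\mathbb{E}\log V)=t_0$. The argument of $f$ is then $t_0+Y$ with $\mathbb{E}Y^2\le4L^4/A=4L^{-4}$.

By (\ref{eq:ridge}) and (\ref{eq:Phi0}), $|\Phi_0(iy)|\le C/(1+y^2/\lambda^2)$. Take $\sigma=0$ in (\ref{eq:f}) and use
$|e^{iv}-1|\le2|v|^{1/2}$. This gives $|f_0|\le C\lambda$ and
$$
|f(t)-f(t_0)|\le C\lambda^{3/2}\bigl(|t-t_0|^{1/2}+|t-t_0|\bigr)\qquad(t\in\R).
$$
Since $L\ge\lambda^{12}$, we conclude that
$$
\mathbb{E}f(t_0+Y)\le-c\lambda^{-2}h^{-4}+C\lambda^{3/2}L^{-1}<0.
$$
Thus $F_j(x)<0$, while $F_j(0)=1$. $\hfill\square$

\begin{corollary}\label{cr:hyper}
Fix a sufficiently large $q$ and let $m\in\{q-1,q,q+1\}$.

\emph{(i)} No algorithm decides, given vectors $\a\in\Z[\tau]^m$ and $\b\in\Z[\tau]^q$ of positive polynomials, whether
${}_mF_q(\a(\tau);\b(\tau);-x)\ge0$ for all $x\ge0$ and all $\tau\in\R$. The same holds for the strict inequality.

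\emph{(ii)} It is NP-hard to decide, given $\a\in\N^m$ and $\b\in\N^q$ in binary, whether ${}_mF_q(\a;\b;z)$ has a zero in
$(-\infty,1)$.
\end{corollary}

\textbf{Proof.} Repeat the proofs of Corollaries~\ref{cr:undecidable} and~\ref{cr:hard} with Theorem~\ref{th:hyper} in place of
Theorem~\ref{th:universal}. There are no zeros in $[0,1)$ because the Taylor coefficients are positive. $\hfill\square$

\medskip

\textbf{Remark.} Three limitations should be stated. Undecidability is proved for families; for a single rational parameter vector
we prove only hardness. The construction gives no useful numerical value of $p$, so it does not exclude explicit criteria in small
orders. Finally, the polynomials in our families have high degree, and we do not know whether the problem remains undecidable
when the parameters depend linearly on $\tau$.

\end{document}
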